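# One tile, three rules: a short proof that a single polygon simulates any tile assembly system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Demaine, Demaine, Fekete, Patitz, Schweller, Winslow and Woods proved that every singly seeded tile assembly system of temperature at least 2 is simulated by one polygonal tile, growing at the same temperature from one copy of itself. We give a short, self-contained proof. Three local rules replace their hexagonal supertiles and the accompanying case analysis, and one kind of tab does all the geometric work. The proof also lowers the scale factor from 3 to 2, and the size of the polygon from quadratic to linear in the number of simulated tile types.

## 1. Introduction

We prove the following theorem about Winfree's abstract Tile Assembly Model (aTAM) [5].

**Theorem 1.** *Let Γ be an aTAM system with tile set T, temperature τ ≥ 2 and a one-tile seed. There is a polygonal tile P with O(|T|) edges that, free to translate, rotate and reflect, simulates Γ at temperature τ and scale 2, starting from one copy of itself.*

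**Previous work.** With scale 3 and O(|T|²) edges, this is the main theorem of Demaine et al. [1, Theorem 5.3]; see also the survey [6]. Theirs is the only proof I know of. It has three stages.

1. Squares are simulated by 3×3 blocks of hexagons whose glues are all weaker than τ. A strength-τ glue reaches the centre of a block through two of the centre's six neighbours, so the four sides must compete for space. Correctness is a case analysis over one to four incoming sides, strong and weak glues, and mismatches. The seed block needs a separate argument.
2. Hexagons are encoded as rotations of one polygon. Marked glues and bump–dent pairs exclude the wrong orientations.
3. A one-tile seed is obtained through a further intermediate model, a second family of bumps, and a strong glue that is blocked after its first use.

**What is new.** Every attachment after the first will use two neighbours, but *the second neighbour need not carry any information*. We can therefore use the obvious scale-2 simulation, with tile types on the vertices of the square grid and glues on its edges, and put blanks in the faces for support. Two tiles compete for an edge only when both are already placed, and then the outcome does not matter. The proof (Section 3) treats strong glues, weak glues, mismatches and any number of incoming sides together.

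We then turn any such system of rules directly into a self-seeding polygon (Section 4). An asymmetric tab fixes position, handedness and the direction of information flow at once, so there is no enumeration of orientations and no second construction.

The proof of Theorem 1 uses no outside result. Section 5 deduces the universal tile of [1, Theorem 5.2], using the intrinsic universality of the aTAM [3], as [1] does.

**Borrowed ideas.** From [1] we keep cooperative growth on the triangular lattice, the encoding of states as rotations, and the hiding of a strong glue in a 60° arc. Minimal glue sets and the separation of inputs from outputs come from [2], by way of [1]. Asymmetric edges are a standard way to control handedness; see for example [4].

## 2. Definitions

Every glue has a nonnegative integer strength. We write → for one attachment and →\* for zero or more. An assembly is *producible* if it can be reached from the seed.

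**Square tiles.** The *axis directions* are ±(1,0) and ±(0,1). A tile type t has a glue t(d) in each axis direction d. An assembly is a partial map α from ℤ² to T. Type t can attach at an empty position u if the sides d with α(u+d)(−d) = t(d) have total strength at least τ. Mismatches are allowed. Unless stated otherwise, the seed is one tile s at the origin.

An *input set* of t is an inclusion-minimal set of its sides with total strength at least τ. Each member has strength at least 1, so an input set has at most τ members.

**Polygonal tiles** [1, §2.1]. A tile is a simple polygon whose boundary is divided into arcs, called *sides*, each carrying a glue. Copies may be placed by any isometry of the plane. Two copies form a *bond* wherever two sides with the same glue coincide. A copy can attach to an assembly if its interior meets no other tile and its bonds have total strength at least τ.

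**The lattice.** Draw ℤ² with (1,0) and (0,1) as unit vectors at 120°. Each *site* then has six neighbours at distance 1, in the *lattice directions* ±(1,0), ±(0,1), ±(1,1). At scale c, the *block* of v ∈ ℤ² is cv + {0,…,c−1}².

**Simulation** [1, §2.3]. The simulating tiles are centred at sites. A fixed function reads the orientations of the tiles in a block and returns a type in T or "empty". The resulting map φ on assemblies must satisfy the following for every producible π.

- **(S1)** φ maps the seed to the seed.
- **(S2)** If π →\* π′, then φ(π) →\* φ(π′).
- **(S3)** If φ(π) → α′, then π →\* π′ for some π′ with φ(π′) = α′.
- **(S4)** If the block of v is nonempty, then φ(π) has a tile at v or at v+d for some axis direction d.

By induction, (S1)–(S3) imply that φ maps the producible assemblies onto those of Γ. These conditions therefore give the production, dynamics and cleanliness requirements of [1].

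As in [1], assemblies grown from a lone polygon are taken modulo isometry. The reason is that if a copy hP can attach to P, then so can h⁻¹P, giving a congruent pair. In our construction all two-tile assemblies are congruent, and the first bond fixes the coordinates once and for all.

## 3. Three rules

A *rule system* writes labels on empty sites, one at a time, and never erases them. It starts with given labels at (0,0) and (1,1).

A *rule* consists of a label and a set of *requests* (d,a). The directions d are distinct lattice directions, and each a is a label or the wildcard ∗. The rule may write its label at an empty site x if, for every request (d,a), the site x+d holds a. Any label counts as ∗.

**Lemma 2.** *For Γ as in Theorem 1, there is a rule system with O(|T|) rules, each having between 2 and τ requests, that satisfies (S1)–(S4) at scale 2. The map φ reads the label at site 2v.*

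**Proof.** The labels are the types t ∈ T, a *blank*, and the *messages* (g,d), where g is a glue of T and d is an axis direction. A message is horizontal or vertical according to d. Start with s at (0,0) and a blank at (1,1).

At an empty site x **with at least two occupied neighbours**, allow the following.

- **(M)** Write the message (t(d),d) if x−d holds the type t.
- **(B)** Write a blank if x−(0,1) holds a horizontal message or x−(1,0) holds a vertical message.
- **(T)** Write the type t if, for some input set D of t, the site x+d holds (t(d),−d) for every d ∈ D.

These give O(|T|) rules with at most τ requests each. The two-neighbour condition is automatic for a rule with two or more requests. To enforce it for a rule with one request, replace that rule by five rules, each adding a wildcard request in one of the other directions.

Three invariants hold initially and are preserved by each rule:

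1. Types lie at sites of the form 2v.
2. A message (g,d) lies at a site 2v+d, where 2v holds a type t with t(d) = g.
3. A blank lies at a site 2v+(1,1), in a block that also contains a type or a message.

Condition (S1) is clear. By invariant 2, the messages requested by (T) report the actual glues of neighbouring tiles, so (T) performs a legal attachment of Γ. The other rules do not change the represented assembly. This proves (S2). A nonempty block contains a type or a message, and a message comes from a type in the same block or an axis-adjacent one. This proves (S4).

For (S3), suppose 2v holds a type t. Its *halo* consists of the seven sites numbered below, drawn in square coordinates. Recall that sites differing by (1,1) are neighbours.

```
6  2  3
1  t  4
   5  7
```

*We can always complete the halo using only (M) and (B).* Sites 1, 2, 3, 4, 5 form a path of neighbours of t. At least one of them is occupied: site 3 if this tile is the seed, and otherwise the site of a message it requested. An empty site of the path next to an occupied one has two occupied neighbours, counting t. So it can be filled, by (B) if it is site 3 and by (M) otherwise. Hence the whole path can be filled. Then (B) fills site 6, which neighbours 1 and 2, and site 7, which neighbours 4 and 5, if they are still empty.

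Once the halo is complete, each of the four sites 2v+2d has two occupied neighbours: 2v+d, and site 6 or 7.

Now suppose Γ can attach a type t′ at an empty position u. Choose an input set D among the matching sides, and complete the halo of 2(u+d) for each d ∈ D. Each site 2u+d now holds a message. Since 2u is empty, invariant 2 shows that this message came from 2(u+d), so it is (t′(d),−d). The site 2u has two occupied neighbours, and (T) writes t′ there. ∎

## 4. One tile

**Lemma 3.** *Consider a rule system with n−2 rules, each having between 2 and τ requests, where τ ≥ 2. There is a polygonal tile with O(n) edges and n distinguished orientations, called poses, each standing for a label, such that at temperature τ:*

1. *A lone tile can grow to exactly one two-tile assembly up to isometry, and this assembly spells the initial configuration.*
2. *From then on, every attaching tile is centred at a site and is in a pose. A tile standing for a can attach at x if and only if some rule can write a at x.*

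### Construction

Number the rules 3,…,n. Add dummy rules 1 and 2, whose labels are the initial labels at (0,0) and (1,1). Put k₁ = (1,1) and k₂ = −(1,1). For r ≥ 3, let kᵣ be the direction of any one request of rule r.

Let Q be a regular 6n-gon of inradius ½, with edges E₁,…,E₆ₙ in cyclic order. For 1 ≤ r ≤ n, *pose r* is the unreflected orientation in which Eᵣ faces direction kᵣ. It stands for the label of rule r.

In pose r, the edges facing lattice directions are the six whose index is congruent to r modulo n. Call these *active*, and write E(r,d) for the one facing d. Every edge of Q is E(r,d) for exactly one pair (r,d).

We obtain P by putting tabs and notches on the edges of Q.

- **Starter.** E₁ gets a tab and E₂ gets a notch, both with a *starter* glue of strength τ.
- **Requests.** If rule r ≥ 3 has m requests, give them the weights τ−m+1, 1, …, 1. These lie between 1 and τ−1 and sum to τ. For a request (d,a) of weight w, the edge E(r,d) gets a tab with a glue named (d,a,w), of strength w.

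The edges used so far are *input edges*, and they get nothing else. Note that Eᵣ is an input edge for every r ≤ n.

- **Answers.** Every remaining edge E(r,−d) gets one notch for each request glue (d,a,w) in which a is ∗ or the label of rule r.

At most six different weights occur, so each edge gets O(1) tabs or notches.

To specify the shapes, choose for each glue g a small triangle standing outside Q on E₁, whose two free sides have unequal lengths. Choose the bases pairwise disjoint and interior to E₁. A *tab* with glue g on an edge E adds the copy of this triangle obtained by rotating E₁ to E about the centre of Q. A *notch* with glue g removes the image of that copy under the half-turn about the midpoint of E. In both cases the two free sides together form one V-shaped side of P, carrying g. The rest of the boundary has strength 0.

Let δ be the distance between the outward unit normals of E₁ and Eₙ. Their angle is less than 60°, so δ < 1. Take the triangles small enough that:

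- **(a)** The notches are pairwise disjoint, lie in the interior of Q apart from their bases, and miss the closed central disc of radius δ/2.
- **(b)** Each tab lies strictly on the inner side of the line through every other edge of Q.

Then P is a simple polygon with O(n) edges. By (a), *two copies whose centres are at most δ apart overlap*.

### Two geometric facts

**Fact A.** *Two non-overlapping copies of P share at most one bond. A bond joins a tab to a notch. The bonded copies have the same handedness and their underlying 6n-gons meet edge to edge, so their centres differ by the unit normal of that edge.*

A V with unequal arms has no nontrivial symmetry, so there is exactly one isometry carrying a side on an edge E to a given side with the same glue on an edge E′. If both are tabs or both are notches, it is the rotation of Q taking E to E′. The copies are then concentric and overlap. Otherwise it is that rotation followed by the half-turn about the midpoint of E′, which gives the stated position. All bonds between the two copies lie on their one common edge, and an edge with a tab carries nothing else, so the bond is unique.

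Call an arrangement of copies *good* if they are in poses at distinct sites and each active input edge is bonded to the neighbour it faces.

**Fact B.** *A good arrangement has no overlaps.*

By (b), a tile in a pose lies in the hexagonal Voronoi cell of its site, except for its active tabs. In a good arrangement each active tab exactly fills a notch of a neighbour, and different tabs fill different notches.

### Proof of Lemma 3

By Fact A, a second tile can attach to a lone tile only by a single bond of strength τ, which must be the starter. Up to isometry, the result is pose 1 at (0,0) with pose 2 at (1,1). This pair is good, so it has no overlap and does form. This proves part 1.

For part 2, assume inductively that the assembly is good. Then any active edge facing an empty site is not an input edge, so it carries exactly its answer notches.

Suppose rule r can write at x. Place a tile in pose r at x. For each request (d,a), the neighbour at x+d offers the notch matching the tab on E(r,d). The new arrangement is good, so it has no overlaps, and the new bonds have total strength τ. Hence the tile attaches.

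Conversely, suppose a copy Y attaches, in any position and orientation.

*Y does not use the starter.* Suppose it bonds by the starter to a tile X in pose r. Then the centre of Y is displaced from that of X by the unit normal of X's edge E₁ or E₂. By goodness, there is already a tile displaced from X by the unit normal of Eᵣ. Since r ≤ n, these normals are at most δ apart. So Y overlaps that tile, a contradiction.

*Y is centred at an empty site.* All other glues are weaker than τ. By Fact A, Y bonds to two different tiles, so its centre is at distance 1 from two sites. Two sites at distance at most 2 are at distance 1, √3 or 2. They have respectively two, two or one common lattice neighbours, and these exhaust the intersection of their unit circles. So Y is centred at a site x, which is empty because Y overlaps nothing.

*Y obeys a rule.* The edges facing x carry only answer notches, so every bond of Y uses one of its tabs. Consider one bond, to the tile at x+d. Its glue has the form (d,a,w), so the tab lies on an edge E(r,d) of Y for some non-dummy rule r. This edge faces d, and Y is unreflected by Fact A. Hence Y is in pose r.

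All bonds of Y face lattice directions, so they all use tabs of rule r. These tabs have positive strengths summing to exactly τ, so every one of them is bonded. Thus all requests of rule r are met, and the new assembly is good. ∎

**Proof of Theorem 1.** Apply Lemma 3 to the rule system of Lemma 2. Read the lone seed as pose 1 at the origin, where it represents s. Its only possible step, up to isometry, produces the initial configuration, which also represents s. From then on, attachments correspond exactly to rule applications. So (S1)–(S4) follow from Lemma 2. ∎

## 5. Larger seeds and the universal tile

Theorem 1 is now proved. This section recovers the consequence drawn in [1].

**Proposition 4.** *For every tile set T and τ ≥ 2 there is one polygonal tile that, from a suitable τ-stable seed, simulates at scale 2 and temperature τ any system with tile set T, temperature τ and a finite connected seed σ.*

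Here *τ-stable* means that every cut of the bond graph has strength at least τ.

**Proof.** Start the rule system of Lemma 2 with σ(v) at each site 2v and all halos filled. An edge site between two seed tiles may hold either tile's message. The three invariants hold, so the proof of Lemma 2 applies.

In the construction of P, omit the starter. Use one dummy rule r for each pair consisting of a label and a nonempty set D of lattice directions, and choose kᵣ ∈ D. Its input edges are the E(r,d) with d ∈ D. Such an edge gets a tab if d ∈ {(1,0),(0,1),(1,1)} and a notch otherwise, all with one new glue of strength τ−1. This polygon does not depend on σ.

At each initially occupied site, use the dummy pose given by its label and the directions of its occupied neighbours. This assembly is good, and all neighbouring tiles in it are bonded. Each halo with its centre is a connected union of lattice triangles, and the halos of adjacent seed tiles share a site. So every cut splits a triangle and has strength at least 2(τ−1) ≥ τ.

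The induction proving part 2 of Lemma 3 needs only a good starting assembly, so it applies unchanged. ∎

We now use the theorem of Doty, Lutz, Patitz, Schweller, Summers and Woods [3].

> There is a finite square tile set U with the following property. Every aTAM system, with g glues, is simulated by U at temperature 2, from a finite stable seed, at a scale m = O(g⁴ log g). Conditions (S1)–(S3) hold, and each nonempty block is within ℓ∞-distance 1, measured in blocks, of a block representing a tile.

**Corollary 5** ([1, Theorem 5.2]). *One fixed polygonal tile, suitably seeded, simulates at temperature 2 every aTAM system Γ with a one-tile seed.*

**Proof.** Take the polygon of Proposition 4 for U at temperature 2. Conditions (S1)–(S3) are preserved when simulations are composed. To obtain (S4) as well, we first leave a margin by stretching Γ into a system Γ′ at scale 5.

For each glue g of Γ and axis direction d, make glues [g,d,i] for 1 ≤ i ≤ 5. They have strength τ for i ≤ 4, and the strength of g for i = 5. The tiles of Γ′ are as follows.

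- For each g, d and i ≤ 4, a wire tile has input [g,d,i] on side −d and output [g,d,i+1] on side d. Its other sides have strength 0.
- For each type t and input set D, a tile has inputs [t(d),−d,5] on the sides d ∈ D and outputs [t(d),d,1] on its other sides. The seed is the tile of this form with t = s and D empty.

Outputs match only inputs, and a tile attaching through its inputs needs all of them. So by induction only outputs are ever exposed. A tile at 5v therefore sends its glue along 5v+d,…,5v+4d, and this wire can always be completed while 5(v+d) is empty. Reading the positions 5v gives (S1)–(S3).

Now simulate Γ′ by U, and U by the polygon. Measured in cells of Γ′, each polygon is centred in a cell within ℓ∞-distance 2 of a represented tile of Γ′. That tile is at some position 5v+id, with 0 ≤ i ≤ 4 and 5v occupied. Shift the block boundaries so that the block of v consists of the cells 5v+{−2,…,2}². The polygon then belongs to the block of v or of v+d, which proves (S4). ∎

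The scale in Corollary 5 is 10m = O(|T|⁴ log |T|), the same order as in [1].
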